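\documentclass[11pt, oneside]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Volume Rigidity of Degenerate Simplices by Unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dependence among the vertices of a degenerate $(n+1)$-simplex in a Euclidean, spherical or hyperbolic space $M^d$ gives a sign to each $k$-face. L.~Zhang proved that a small motion which changes the volumes of the $k$-faces only in the directions of these signs does not change them at all, provided that $d=n$ or that an invariant $c_{k-1}(\alpha^{k-1})$ has the right sign. We give a short proof that treats the three geometries at once. The moving simplex is unfolded to a degenerate one by lengthening a single edge, and the divergence theorem shows that the gain $h$ in squared length satisfies $\dot h\le Ch$, so that $h=0$. The Schl\"afli formula is not used.
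\end{abstract}

\section{Introduction}

\subsection{Main results and motivations}

Let $\kappa\in\{0,1,-1\}$, and equip $\mathbb{R}^{d+1}$ with the form
\[ x\cdot y=\kappa x_0y_0+x_1y_1+\cdots+x_dy_d. \]
The space $M^d$ of curvature $\kappa$ is the hyperplane $x_0=1$ if $\kappa=0$, the sphere $x\cdot x=1$ if $\kappa=1$, and the sheet $x\cdot x=-1$, $x_0>0$ if $\kappa=-1$. In each model, a simplex is non-degenerate exactly when its vertices are linearly independent.

Fix $1\le k\le n\le d$, and let $\mathbf{A}=\{A_1,\dots,A_{n+2}\}$ be a degenerate $(n+1)$-simplex in $M^d$ with non-degenerate $n$-faces. Choose a non-trivial relation
\begin{equation}\label{eq_alpha}
\sum_i\alpha_iA_i=0.
\end{equation}
It is unique up to scale, and no $\alpha_i$ vanishes. For a face $F$ put $\alpha_F=\prod_{A_i\in F}\alpha_i$. We write $V(F)$ for the volume of $F$ in its own dimension, and a dot for $d/dt$.

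\begin{definition}
A smooth motion $\mathbf{A}(t)$, $t\ge0$, with $\mathbf{A}(0)=\mathbf{A}$ is a motion of the framework $G_{n,k}$ if $\alpha_F\dot V(F)\ge0$ for all $k$-faces $F$ and all $t$. It is a motion of $G'_{n,k}$ if the reverse inequalities hold.
\end{definition}

Our purpose is to give a simpler proof of Zhang's rigidity theorem \cite[Theorems 1.3 and 1.4]{Z1}, which answers a question from \cite{Z0}. It has two parts.

\begin{theorem}\label{thm_one}
\emph{(Main Theorem 1)}
Every motion of $G_{n,k}$ or of $G'_{n,k}$ in $M^n$ keeps the volume of each $k$-face constant for small $t\ge0$.
\end{theorem}

The second part needs some notation from \cite{Z1}. For an $m$-simplex $F$ with vertices $B_0,\dots,B_m$, let
\[
\norm{F}=m!\,V(F)\quad(\kappa=0),\qquad
\norm{F}=|\det(B_i\cdot B_j)|^{1/2}\quad(\kappa\ne0),
\]
and let $\norm{\varnothing}=1$. Joins are written by juxtaposition, so $DPQ$ is the simplex spanned by a simplex $D$ and two points $P$, $Q$. If $\dim D=r\ge0$ and $\theta$ is the dihedral angle of $DPQ$ at $D$, set
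\begin{equation}\label{eq_g}
g_D(P,Q)=(r+2)!\,\frac{dV(DPQ)}{d\theta},
\end{equation}
where $PQ$ is the only edge whose length varies. Set $g_\varnothing=1$. Zhang's invariant is
\begin{equation}\label{eq_c}
c_{k-1}(\alpha^{k-1})=\sum_{D\subset\mathbf{A},\ \dim D=k-2}\alpha_D\norm{D}\,g_D(P,Q).
\end{equation}
We will check that $g_D$ extends continuously to degenerate positions (Lemma \ref{lem_g}) and that the sum does not depend on $P$ and $Q$ (Theorem \ref{thm_invariant}).

\begin{theorem}\label{thm_two}
\emph{(Main Theorem 2)}
Let $d\ge n+1$, and suppose that $c_{k-1}(\alpha^{k-1})>0$ (resp.\ $<0$). Then under every motion of $G_{n,k}$ (resp.\ $G'_{n,k}$) in $M^d$, for small $t\ge0$ the vertices of $\mathbf{A}(t)$ lie in a copy of $M^n$ and the volume of each $k$-face is constant.
\end{theorem}

\subsection{Strategy overview}

By the divergence theorem, the volume of a face changes at the rate at which its boundary moves outward. With the weights $\alpha_F\norm{F}$ these boundary terms cancel, because of \eqref{eq_alpha}. This proves Theorem \ref{thm_one}.

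For Theorem \ref{thm_two}, regard $\mathbf{A}(t)$ as two $n$-faces hinged along their common facet, and open the hinge until it is flat. The result is degenerate, so the same cancellation applies to it. It differs from $\mathbf{A}(t)$ in one squared edge length, by an amount $h\ge0$. The effect of one edge on the weighted volumes is exactly what \eqref{eq_c} measures. Hence the constraints give $\dot h\le Ch$, and $h$ stays zero.

The rigidity proof uses only the value of \eqref{eq_c} at a pair of vertices of $\mathbf{A}$. Section \ref{sec_invariant} shows, again by the divergence theorem, that all pairs give the same value. Thus all four main theorems of \cite{Z1} are proved here, and no result of that paper is assumed.

\subsection{Historical works}

The Euclidean case with $k=1$ is due to Bezdek and Connelly \cite{BC}. The only proof for general $k$ that we know of is Zhang's \cite{Z1}. It starts from the Schl\"afli formula, derives an expansion of $g_D$ in the volumes of codimension two faces, and obtains the Euclidean identities as limits of spherical ones. For $d>n$ it adjoins the mirror image of a vertex, and estimates asymptotically the faces that collapse as $t\to0$. None of these steps is needed below, and no moving face collapses in our argument. The sequel \cite{Z2} strengthens the case $k=n$. It has elementary arguments for Euclidean space and for two special sign patterns, and otherwise relies on the same asymptotic estimate.

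From \cite{Z1} we keep the weights $\alpha_F\norm{F}$, the deduction of Theorem \ref{thm_one} from Theorem \ref{thm_stress}, the chain rule \eqref{eq_edge}, and the idea of evaluating \eqref{eq_c} at two vertices. Higher stresses were introduced by Lee \cite{Lee}, and extended to cell complexes by Rybnikov \cite{Ryb}. The first variation of a polyhedral surface, and its vanishing when the conormals balance, are standard in the theory of varifolds; see for example \cite{AR,Wh}. That opening a hinge lengthens the opposite edge is the first step of Cauchy's arm lemma, and blocking a flex by the sign of a stress term is in the spirit of prestress stability \cite{CW}. Our contribution is the unfolding argument of Section \ref{sec_two}, together with the proof of invariance in Section \ref{sec_invariant}.

\section{Volume preserving deformation}

\subsection{Basic terminology}

Let $E\neq\varnothing$ be a non-degenerate simplex, $L_E$ its linear span, and $N_E$ the space of vectors tangent to $M^d$ and normal to $E$. This is the same subspace of $\mathbb{R}^{d+1}$ at every point of $E$, the form is positive definite on it, and $\mathbb{R}^{d+1}=L_E\oplus N_E$. Write $x^E$ for the component of $x$ in $N_E$.

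For a point $B\notin L_E$, the vector $B^E$ is the altitude of $B$ over $E$. So $\norm{EB}=\norm{E}\,|B^E|$, and the inward unit normal $u_{E,EB}$ of $EB$ along $E$ satisfies
\begin{equation}\label{eq_normal}
\norm{EB}\,u_{E,EB}=\norm{E}\,B^E.
\end{equation}

We measure an edge $PQ$ by its squared chord $\ell_{PQ}=(P-Q)\cdot(P-Q)$. A linear map that is the identity on $L_E$ and an orthogonal transformation of $N_E$ is an isometry of $M^d$; we say that it \emph{turns} points about $E$. Put $p=P^E$ and $q=Q^E$. The components of $P-Q$ in $L_E$ and $N_E$ are orthogonal, so
\begin{equation}\label{eq_hinge}
\ell_{PQ}+2\,p\cdot q\quad\text{is unchanged when $P$ is turned about $E$.}
\end{equation}

An $m$-simplex $F$ with vertices $B_0,\dots,B_m$ is parametrized by projecting $\sum x_iB_i$ radially to $M^d$, where $x$ ranges over $\Delta=\{x_i\ge0,\ \sum x_i=1\}$. In these coordinates
\begin{equation}\label{eq_volume}
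V(F)=\norm{F}\,I_F,\qquad
I_F=\int_\Delta\Bigl(1-\kappa\sum_{i<j}x_ix_j\ell_{B_iB_j}\Bigr)^{-(m+1)/2}dx_1\cdots dx_m .
\end{equation}
This is clear for $\kappa=0$. For $\kappa\ne0$ the bracket is $|y\cdot y|$ with $y=\sum x_iB_i$, and $\norm{F}\,|y\cdot y|^{-(m+1)/2}$ is the Jacobian of the parametrization. Since $\norm{F}^2$ is, up to sign, a Gram determinant, it is a polynomial in the squared chords. Hence $V(F)$ is an analytic function of the squared chords near any non-degenerate simplex.

\subsection{Stresses and a differential formula}

Let $K$ be a finite simplicial complex whose simplices are placed in $M^d$ without degenerating; they may overlap. Write a function on its $m$-simplices as $\omega(F)=b(F)\norm{F}$, and define its \emph{resultant} at an $(m-1)$-simplex $E$ by
\[ R(E)=\sum_{B\notin E,\ EB\in K}b(EB)\,B. \]

\begin{definition}
The function $\omega$ is an \emph{$(m+1)$-stress} if $R(E)\in L_E$ for every $E$, where $L_\varnothing=0$.
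\end{definition}

This agrees with the definition in \cite{Z1}: a $1$-stress is a dependence among the vertices, and for $m\ge1$ formula \eqref{eq_normal} gives
\begin{equation}\label{eq_balance}
\sum_{F\supset E}\omega(F)\,u_{E,F}=\norm{E}\,R(E)^E.
\end{equation}

\begin{example}\label{ex_alpha}
For $0\le m\le n$, the function $\alpha^{m+1}(F)=\alpha_F\norm{F}$ on the $m$-faces of $\mathbf{A}$ is a stress. Indeed, by \eqref{eq_alpha},
\[ R(E)=\alpha_E\sum_{A_i\notin E}\alpha_iA_i=-\alpha_E\sum_{A_i\in E}\alpha_iA_i\in L_E. \]
\end{example}

A \emph{field on $K$} is a choice of a smooth vector field $X$ along each simplex, tangent to $M^d$, such that the choices agree on common faces. Put $\dv_FX=\sum_ie_i\cdot\partial_{e_i}X$, where $(e_i)$ is an orthonormal tangent frame of $F$.

If the vertices of $K$ move, the parametrizations by $\Delta$ give maps $\phi_t\colon F\to F(t)$ that agree on common faces. So their velocity $X$ at $t=0$ is a field on $K$. Differentiating the Jacobian $\det(\partial_{e_i}\phi_t\cdot\partial_{e_j}\phi_t)^{1/2}$ at $t=0$ gives
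\begin{equation}\label{eq_variation}
\dot V(F)=\int_F\dv_FX.
\end{equation}

\begin{lemma}\label{lem_flux}
For any function $\omega$ on the $m$-simplices of $K$, $m\ge1$, and any field $X$ on $K$,
\[
\sum_{\dim F=m}\omega(F)\int_F\dv_FX=-\sum_{\dim E=m-1}\norm{E}\int_EX\cdot R(E)^E .
\]
\end{lemma}

\begin{proof}
The part of $X$ normal to $F$ lies in the fixed subspace $N_F$. So do its derivatives, and it contributes nothing to $\dv_FX$. The divergence theorem for the tangential part gives
\[ \int_F\dv_FX=-\sum_{E\text{ facet of }F}\int_EX\cdot u_{E,F}. \]
Multiply by $\omega(F)$, sum over $F$, and use \eqref{eq_balance}.
\end{proof}

For a stress all the vectors $R(E)^E$ vanish, so \eqref{eq_variation} gives \cite[Theorem 2.2]{Z1} at once.

\begin{theorem}\label{thm_stress}
\emph{(Main Theorem 3)}
If $\omega$ is an $(m+1)$-stress on $K$ with $m\ge1$, then $\sum_F\omega(F)\dot V(F)=0$ at $t=0$ for every smooth motion starting at $K$.
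\end{theorem}

\subsection{Proof of Theorem \ref{thm_one}}\label{sec_one}

We write $V_F(\mathbf{B})$ for the volume of the face of a configuration $\mathbf{B}$ that has the same labels as $F$.

\begin{proof}[Proof of Theorem \ref{thm_one}]
More generally, let $\mathbf{B}(t)$ be any smooth motion of $\mathbf{A}$ in $M^d$ that remains degenerate. For small $t$ its $n$-faces are non-degenerate, so \eqref{eq_alpha} extends continuously to a relation among the vertices of $\mathbf{B}(t)$. Let $\omega_t$ be the corresponding $(k+1)$-stress of Example \ref{ex_alpha}. Then $\omega_t(F)$ is continuous in $t$ and has the sign of $\alpha_F$. Theorem \ref{thm_stress}, applied at each small $t$, gives
\begin{equation}\label{eq_flat}
\sum_{\dim F=k}\omega_t(F)\,\frac{d}{dt}V_F(\mathbf{B}(t))=0.
\end{equation}
If $\mathbf{B}(t)$ is a motion of $G_{n,k}$ or of $G'_{n,k}$, the terms are all non-negative or all non-positive. Hence they all vanish.
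\end{proof}

\subsection{The function $g_D(P,Q)$}

Call a pair $(P,Q)$ \emph{admissible} for $D$ if the origin is not a convex combination of $P$, $Q$ and the vertices of $D$. This is an open condition, and it can fail only on the sphere.

\begin{lemma}\label{lem_g}
Let $D$ be a non-degenerate $r$-simplex, $r\ge-1$. If $F=DPQ$ is non-degenerate, then
\begin{equation}\label{eq_edge}
\norm{F}\,\frac{\partial V(F)}{\partial\ell_{PQ}}=\frac{\norm{D}\,g_D(P,Q)}{2\,(r+2)!}.
\end{equation}
Moreover, $g_D$ extends to a continuous symmetric function of admissible pairs, which vanishes when $P$ or $Q$ is a vertex of $D$.
\end{lemma}

\begin{proof}
If $D=\varnothing$ and $PQ$ has length $s$, then $(\ell_{PQ},\norm{F})$ is $(s^2,s)$, $(2-2\cos s,\sin s)$ or $(2\cosh s-2,\sinh s)$. In each case both sides of \eqref{eq_edge} equal $1/2$.

Otherwise put $p=P^D$ and $q=Q^D$, so that $\norm{F}=\norm{D}\,|p||q|\sin\theta$. By \eqref{eq_hinge} we have $d\ell_{PQ}/d\theta=2|p||q|\sin\theta=2\norm{F}/\norm{D}$, which gives \eqref{eq_edge}. Differentiating \eqref{eq_volume} with respect to $\theta$ gives
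\begin{equation}\label{eq_g_extension}
g_D(P,Q)=(r+2)!\,\norm{D}\Bigl((p\cdot q)\,I_F+2\bigl(|p|^2|q|^2-(p\cdot q)^2\bigr)\frac{\partial I_F}{\partial\ell_{PQ}}\Bigr).
\end{equation}
For every admissible pair the bracket in \eqref{eq_volume} is positive on $\Delta$, so the right side is the required extension. It vanishes if $p=0$ or $q=0$.
\end{proof}

The pair $(A_1,A_2)$ is admissible for every $(k-2)$-face $D$ of $\mathbf{A}$, since any $k+1$ vertices of $\mathbf{A}$ are linearly independent. Evaluate \eqref{eq_c} at this pair. The faces $D$ containing $A_1$ or $A_2$ contribute zero, and the others correspond to the $k$-faces $F=DA_1A_2$ that contain the edge $A_1A_2$. So, with $\ell_{12}=\ell_{A_1A_2}$, formula \eqref{eq_edge} gives
\begin{equation}\label{eq_one_edge}
\sum_{\dim F=k}\alpha_F\norm{F}\,\frac{\partial V_F}{\partial\ell_{12}}(\mathbf{A})
=\frac{\alpha_1\alpha_2}{2\,k!}\,c_{k-1}(\alpha^{k-1}).
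\end{equation}

\subsection{Proof of Theorem \ref{thm_two}}\label{sec_two}

\begin{proof}[Proof of Theorem \ref{thm_two}]
Among the $n+2\ge3$ numbers $\alpha_i$, two have the same sign. Relabel so that $\alpha_1\alpha_2>0$. Throughout the proof $t\ge0$ is small.

Let $E$ be the face $A_3\cdots A_{n+2}$ of $\mathbf{A}(t)$, and let $p=A_1^E$ and $q=A_2^E$. These vectors are non-zero and smooth in $t$. At $t=0$ they point in opposite directions, because \eqref{eq_alpha} gives $\alpha_1p+\alpha_2q=0$.

Let $\mathbf{B}(t)$ be obtained from $\mathbf{A}(t)$ by turning $A_1$ about $E$ so that its altitude becomes $-|p|\,q/|q|$. Then $\mathbf{B}(t)$ is smooth, $\mathbf{B}(0)=\mathbf{A}$, and $\mathbf{B}(t)$ is degenerate, as it lies in the span of $A_2,\dots,A_{n+2}$. So \eqref{eq_flat} holds for it. The only squared chord that has changed is $\ell_{12}$, and by \eqref{eq_hinge} it has increased by
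\[ h(t)=2\bigl(|p||q|+p\cdot q\bigr)\ge0. \]
Note that $h(t)=0$ exactly when $\mathbf{A}(t)=\mathbf{B}(t)$.

For each $k$-face $F$, the fundamental theorem of calculus gives
\begin{equation}\label{eq_unfold}
V_F(\mathbf{A}(t))=V_F(\mathbf{B}(t))-h(t)\,\mu_F(t),
\end{equation}
where, with $\ell(\cdot)$ denoting the list of squared chords,
\[
\mu_F(t)=\int_0^1\frac{\partial V_F}{\partial\ell_{12}}\bigl((1-s)\,\ell(\mathbf{A}(t))+s\,\ell(\mathbf{B}(t))\bigr)\,ds .
\]
The function $\mu_F$ is smooth, since $F$ is non-degenerate at $t=0$. Differentiate \eqref{eq_unfold}, multiply by the stress $\omega_t(F)$ of $\mathbf{B}(t)$, and sum over $F$. By \eqref{eq_flat},
\begin{equation}\label{eq_key}
\sum_F\omega_t(F)\,\frac{d}{dt}V_F(\mathbf{A}(t))=-a\,\dot h-\tilde a\,h,
\end{equation}
where $a=\sum_F\omega_t(F)\mu_F$ and $\tilde a=\sum_F\omega_t(F)\dot\mu_F$ are continuous.

The value $a(0)$ is the left side of \eqref{eq_one_edge}, so $a(t)$ is non-zero and has the sign of $c_{k-1}(\alpha^{k-1})$. By the constraints, the left side of \eqref{eq_key} has this same sign or is zero. Dividing by $a$, we obtain
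\[ \dot h\le-(\tilde a/a)\,h\le Ch \]
for some constant $C$. Thus $e^{-Ct}h$ is non-negative, non-increasing, and zero at $t=0$. Therefore $h=0$, and $\mathbf{A}(t)=\mathbf{B}(t)$ is degenerate. Now \eqref{eq_key} is a vanishing sum of terms of one sign, so every $V_F(\mathbf{A}(t))$ is constant.
\end{proof}

\subsection{The invariant of a stress}\label{sec_invariant}

We now show that the choice of $P$ and $Q$ in \eqref{eq_c} is immaterial. This holds for every stress \cite[Theorem 2.13]{Z1}.

\begin{theorem}\label{thm_invariant}
\emph{(Main Theorem 4)}
Let $\omega$ be an $(r+1)$-stress on $K$, $r\ge0$. Then
\[ c(P,Q)=\sum_{\dim D=r}\omega(D)\,g_D(P,Q) \]
has the same value $c_{r+1}(\omega)$ at all pairs that are admissible for every $D$. If $\kappa\ne0$, then
\[ c_{r+1}(\omega)=\kappa\,(r+2)\,r!\sum_{\dim D=r}\omega(D)\,V(D). \]
\end{theorem}

For $\kappa=0$ the sum is already explicit, since \eqref{eq_g_extension} reads $g_D(P,Q)=\norm{D}\,P^D\cdot Q^D$.

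\begin{proof}
Add two coordinates, so that $M^d\subset M^{d+2}$, and let $P,Q\in M^{d+2}$ have components $y,z$ in the new coordinate plane. By continuity we may assume that $y$ and $z$ are linearly independent. Then every $DPQ$ is non-degenerate. Put $\lambda(x)=y\cdot x/|y|^2$.

Write $\omega(D)=b(D)\norm{D}$. For $S=P$ or $S=PQ$, let $K_S$ consist of the simplices $DS$ and their faces, with $b(DS)=b(D)$. If $E$ is a facet of some $D$, the resultant at $ES$ is $R(E)\in L_E\subset L_{ES}$. So when Lemma \ref{lem_flux} is applied to $K_S$, only the facets that omit a vertex of $S$ contribute.

In $K_{PQ}$, move $P$ by rotating $y$ in the new plane, with velocity $v\ne0$, and fix all other vertices. Only $\ell_{PQ}$ changes, at the rate $-2\,v\cdot z\ne0$. The velocity field is $0$ on $DQ$, and it is $\lambda v$ on $DP$, which rotates rigidly. The resultant at $DP$ is $b(D)Q$, and $v\cdot Q^{DP}=v\cdot z$ because $v$ is orthogonal to $L_{DP}$. So Lemma \ref{lem_flux}, with \eqref{eq_variation} and \eqref{eq_edge}, gives after division by $-v\cdot z$
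\begin{equation}\label{eq_cone}
\frac{c(P,Q)}{(r+2)!}=\sum_Db(D)\norm{DP}\int_{DP}\lambda .
\end{equation}
The right side does not involve $Q$. Given a second pair $(P',Q')$ of the same kind, choose $Q''$ whose new component is parallel to neither $y$ nor $y'$. Since $c$ is symmetric,
\[ c(P,Q)=c(P,Q'')=c(P',Q'')=c(P',Q'). \]

Now let $\kappa\ne0$, and apply Lemma \ref{lem_flux} to $K_P$ and the field $X(x)=y/|y|^2-\kappa\lambda(x)\,x$, which is tangent to $M^{d+2}$. Here $\dv_{DP}X=-\kappa(r+1)\lambda$. The resultant at $D$ is $b(D)P$, and on $D$ we have $X\cdot P^D=y\cdot P/|y|^2=1$. Hence
\[ \kappa(r+1)\sum_Db(D)\norm{DP}\int_{DP}\lambda=\sum_D\omega(D)V(D), \]
and \eqref{eq_cone} gives the stated formula.
\end{proof}

\begin{remark}
Theorems \ref{thm_stress} and \ref{thm_invariant} extend to complexes of convex cells by the subdivision used in \cite{Z1}. Subdivide the weighted cells barycentrically, and give each top simplex the weight of its cell. This is again a stress: along a facet contained in an old facet the balance of normals is unchanged, and along any other facet two opposite normals cancel. The subdivision moves smoothly with the vertices, and both $V$ and $g$ are additive under it.
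\end{remark}

\subsection{Related results}

Theorems \ref{thm_one} and \ref{thm_two} remain true if the volumes are compared only with their initial values, and the motion is only continuous. As for tensegrity frameworks \cite{RW}, this follows from the curve selection lemma \cite{Lo}: if a point $x$ lies in the closure of a semianalytic set $Z$, then there is a real analytic arc $\gamma$ with $\gamma(0)=x$ and $\gamma(t)\in Z$ for small $t>0$. This lemma is used nowhere else in the paper.

\begin{corollary}
Let $\varepsilon=\pm1$, and suppose that $d=n$ or $\varepsilon\,c_{k-1}(\alpha^{k-1})>0$. If a configuration $\mathbf{A}'$ in $M^d$ is close enough to $\mathbf{A}$ and
\[ \varepsilon\,\alpha_F\bigl(V_F(\mathbf{A}')-V_F(\mathbf{A})\bigr)\ge0 \]
for all $k$-faces $F$, then $\mathbf{A}'$ is degenerate and equality holds for all $F$.
\end{corollary}

\begin{proof}
The functions $V_F$ are analytic near $\mathbf{A}$, and degeneracy is the vanishing of minors. So the nearby configurations that satisfy the inequalities but not the conclusion form a semianalytic set $Z$. Suppose that $\mathbf{A}$ is in its closure, and take an arc $\gamma$ as above. Each function $\varepsilon\alpha_F\bigl(V_F(\gamma(t))-V_F(\mathbf{A})\bigr)$ is analytic, zero at $0$ and non-negative for small $t>0$, hence non-decreasing for small $t\ge0$. By Theorem \ref{thm_one} or \ref{thm_two}, $\gamma(t)\notin Z$ for small $t$, a contradiction.
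\end{proof}

\begin{remark}
Unfolding also gives the first main theorem of \cite{Z2}: if $k=n$ and $c_{n-1}(\alpha^{n-1})\ne0$, then a smooth motion that preserves the single quantity $W=\sum_F\operatorname{sign}(\alpha_F)V_F$ stays degenerate for small $t$. Indeed, by Cramer's rule $|\alpha_i|$ is proportional to $\norm{F_i}$, where $F_i$ is the face opposite $A_i$, and likewise for $\mathbf{B}(t)$. So $|\omega_t(F)|$ is a number $w(t)>0$ independent of $F$. By \eqref{eq_flat}, $W$ is constant along $\mathbf{B}(t)$. Then \eqref{eq_unfold} gives $W(\mathbf{A}(t))-W(\mathbf{A})=-ah/w$, and $a\ne0$ forces $h=0$.
\end{remark}

\end{document}
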